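# A short proof of Pareto optimality for online allocation with set-valued advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golrezaei, Jaillet and Zhou studied two-fare online resource allocation with a convex set of predicted demands. They showed that an explicit adaptive protection level algorithm has the best robustness among all online algorithms with a given consistency. We prove their theorem from two short lemmas. The proof does not use convexity, so it applies to arbitrary advice sets. It also gives closed formulas for the Pareto frontier and for the best possible consistency.

## 1. Known results and what is new

A seller allocates a fixed capacity online to requests that pay either 1 or $r<1$ per unit.

- Without advice, the optimal competitive ratio is $\rho=1/(2-r)$ (Ball and Queyranne [1]).
- Lan, Gao, Ball and Karaesmen [2] treat trusted upper and lower bounds on each demand.
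- For an untrusted point prediction and any number of fares, Balseiro, Kroer and Kumar [3] compute the consistency–robustness frontier by a linear program.
- For two fares and an untrusted convex set of predictions, Golrezaei, Jaillet and Zhou [4, Theorem 1] construct an optimal algorithm by gluing the solutions of a "left" and a "right" optimization problem.

The proof in [4] is the only one I know. It uses two auxiliary theorems and about twenty lemmas (Appendices B–D and G there), many of which locate breakpoints on the boundary of the advice set. It then determines which constraint is binding and builds a separate adversary for each case.

**What is new.**

1. We give a short, self-contained proof of all three parts of [4, Theorem 1], including the optimality of the left and right solutions (Theorem 1 below).
2. The advice set need not be convex or closed.
3. We give closed formulas for the frontier and the best consistency (Theorem 2). In [4], the latter is found by bisection or, for polygons, by an enumeration algorithm.

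The simplification comes from three changes. Worst-case revenue is written as a minimum of two affine functions, so each demand vector confines low-fare sales to an interval. The adversary argument is made once for all pairs of demand vectors, so the binding pair never has to be found. The intervals are combined by a supremum and an infimum, so no geometry is needed.

The policy class, the use of upper and lower bounds on it, and the algorithm of Theorem 1 are from [4]. Adversaries that send low fares first, along a common prefix, appear in [1, 4]. The envelope $B$ below is a one-sided form of McShane's extension formula [5]. No result of these papers is assumed.

One breakpoint formula printed in [4] needs a correction, without which its algorithm can miss the required consistency. Section 5 gives an example and checks that Theorem 1 is otherwise the same statement.

## 2. Model and statements

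### The model

The seller has $m>0$ units of a divisible resource. An input is a finite sequence of requests. Each request has a positive size and is either *high*, paying 1 per unit, or *low*, paying $r\in(0,1)$ per unit. An online algorithm, possibly randomized, irrevocably accepts part of each request. It does not know the rest of the input or its length, and it sells at most $m$ units.

The *demand* of an input is $z=(x,y)$, its total low and total high size. We always write $z=(x,y)$ and $z'=(x',y')$. The offline optimum is
$$\mathrm{OPT}(z)=\min\{y,m\}+r\min\{x,(m-y)^+\}.$$

For $c\in[0,1]$, an algorithm *achieves $c$ at $z$* if its expected revenue is at least $c\,\mathrm{OPT}(z)$ on every input with demand $z$.

The advice is a nonempty set $S\subseteq[0,\infty)^2$, and $\bar x=\sup_{z\in S}x$. An algorithm is *$C$-consistent* if it achieves $C$ at every $z\in S$. It is *$R$-robust* if it achieves $R$ at every $z$. Let $C^*$ be the supremum of the achievable consistencies.

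A *booking function* is a nondecreasing, 1-Lipschitz function $b$ with values in $[0,m]$. The first two conditions together say that
$$b(s)\le b(t)+(s-t)^+\qquad\text{for all }s,t. \tag{1}$$
The *policy $b$* accepts as much of each request as capacity allows, subject to one rule. When the low demand so far, including the current request, is $t$, total low sales may not exceed $b(t)$. This is the adaptive protection level algorithm of [4] with protection level $p=m-b$.

### Floors and caps

Selling $a$ low units and then serving high demand $y$ earns
$$F(a,y)=ra+\min\{y,m-a\}=\min\{y+ra,\;m-(1-r)a\}.$$
Define the *floor* and the *cap*
$$\alpha_c(z)=\frac{c\,\mathrm{OPT}(z)-y}{r},\qquad \beta_c(z)=\frac{m-c\,\mathrm{OPT}(z)}{1-r}.$$
Then
$$F(a,y)\ge c\,\mathrm{OPT}(z)\iff \alpha_c(z)\le a\le\beta_c(z). \tag{2}$$

Put $w(x)=\min\{x,m\}$ and $k(c)=m(1-c)/(1-r)$. The function $k$ is decreasing, and $k(\rho)=\rho m$. Since $\mathrm{OPT}(z)\le y+r\,w(x)$ and $\mathrm{OPT}(z)\le m$, we have
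$$\alpha_c(x,y)\le\alpha_c(x,0)=c\,w(x),\qquad \beta_c(x,y)\ge\beta_c(x,m)=k(c). \tag{3}$$

For a given $C$, define the envelopes
$$
\begin{aligned}
A(t)&=\sup\big(\{0\}\cup\{\alpha_C(z): z\in S,\ x\le t\}\big),\\
B(t)&=\inf\big(\{m\}\cup\{\beta_C(z)+(t-x)^+ : z\in S,\ \beta_C(z)<x\}\big).
\end{aligned}
\tag{4}
$$
Caps with $\beta_C(z)\ge x$ are left out because low sales never exceed low demand. The function $A$ is nondecreasing with values in $[0,m]$. The function $B$ is a booking function, because (1) is preserved by infima.

### The three programs and the algorithm of [4]

These require $\bar x<\infty$. Let $M=\max\{m,\bar x\}$, and let $q$ be the point of $[A(\bar x),B(\bar x)]$ nearest to $\rho m$.

The *program on an interval $I$* maximizes $R\in[0,\rho]$ over booking functions $b$ on $I$, subject to
$$A\le b\le B\quad\text{on }I\cap[0,\bar x], \tag{Con}$$
$$Rw\le b\le k(R)\quad\text{on }I. \tag{Rob}$$

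- The *full* program has $I=[0,M]$.
- The *right* program has $I=[\bar x,M]$.
- The *left* program has $I=[0,\bar x]$ and the extra constraint $b(\bar x)=q$.

Call their values $R_{\rm full}$, $R_{\rm right}$ and $R_{\rm left}$.

Let $K=\max\{q,\rho m\}$. Let $\sigma=q/w(\bar x)$ if $q<\rho\,w(\bar x)$, and $\sigma=1$ otherwise. The algorithm is the policy
$$
b^*(t)=\begin{cases}\min\{B(t),\,q\}, & 0\le t\le\bar x,\\[2pt] \min\{q+\sigma(t-\bar x),\,K\}, & \bar x\le t\le M,\end{cases} \tag{5}
$$
with $b^*(t)=b^*(M)$ for $t>M$.

**Theorem 1** (due to [4] for convex $S$). *Let $\bar x<\infty$ and $0\le C\le C^*$. Then $A\le B$, so $q$ is defined, and the following hold.*

1. *$R_{\rm full}=\min\{R_{\rm left},R_{\rm right}\}$.*
2. *The function $b^*$ is optimal for the full program. Its two pieces are optimal for the left and right programs.*
3. *The policy $b^*$ is $C$-consistent and $R_{\rm full}$-robust. No $C$-consistent online algorithm, deterministic or randomized, has larger robustness.*

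The next theorem also allows $\bar x=\infty$. Fractions with denominator zero are read as $+\infty$.

**Theorem 2.** *For every nonempty $S$,*
$$C^*=\min\left\{1,\ \inf_{z,z'\in S}\frac{rm+(1-r)\big(y+r(x-x')^+\big)}{(1-r)\,\mathrm{OPT}(z)+r\,\mathrm{OPT}(z')}\right\}. \tag{6}$$
*For $0\le C\le C^*$, the best robustness of a $C$-consistent algorithm is*
$$R^*=\inf_{z\in S}\ \min\left\{\rho,\ \ 1-\frac{(1-r)\big(C\,\mathrm{OPT}(z)-y\big)}{rm},\ \ \frac{m-C\,\mathrm{OPT}(z)}{(1-r)\min\{x,m\}}\right\}. \tag{7}$$
*It is attained by the policy $\min\{B,k(R^*)\}$.*

## 3. The proof

The first lemma says what a policy achieves. The second limits what any algorithm can achieve.

**Lemma 1.** *Let $b$ be a booking function.*

*(i) The policy $b$ is $C$-consistent if and only if $A(t)\le b(t)\le B(t)$ for all $t\le\bar x$.*

*(ii) The policy $b$ is $R$-robust if $Rw\le b\le k(R)$ everywhere.*

*Proof.* Let $a(t)=\min\{t,b(t)\}$, a nondecreasing function. Until capacity runs out, low sales after low demand $t$ equal $a(t)$. Indeed, $a(0)=0$, and by (1) a further low request of size $s$ brings low sales to
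$$\min\{a(t)+s,\ b(t+s)\}=\min\{t+s,\ b(t)+s,\ b(t+s)\}=a(t+s).$$

Take any input with demand $z$. If capacity never runs out, the revenue is $y+ra(x)$. Otherwise $m$ units are sold, at most $a(x)$ of them low, so the revenue is at least $m-(1-r)a(x)$. Thus the revenue is at least $F(a(x),y)$, with equality when all low requests come first. By (2), the policy achieves $c$ at $z$ exactly when
$$\alpha_c(z)\le\min\{x,b(x)\}\le\beta_c(z). \tag{8}$$

Part (ii) follows from (8) and (3).

For (i), note that $\alpha_C(z)\le x$ by (3). So (8) with $c=C$ says that $b(x)\ge\alpha_C(z)$, and that $b(x)\le\beta_C(z)$ whenever $\beta_C(z)<x$. If these conditions hold for all $z\in S$, then (1) gives $A\le b\le B$. Conversely, they follow from $A(x)\le b(x)\le B(x)$. ∎

**Lemma 2.** *If an online algorithm achieves $c$ at $z$ and $c'$ at $z'$, then*
$$\alpha_c(z)\le\beta_{c'}(z')+(x-x')^+.$$

*Proof.* Consider two inputs that both begin with a low request of size $\min\{x,x'\}$.

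- The first continues with a low request of size $(x-x')^+$ and a high request of size $y$.
- The second continues with a low request of size $(x'-x)^+$ and a high request of size $y'$.

Requests of size zero are omitted. The two demands are $z$ and $z'$.

Let $a$ and $a'$ be the expected low sales on these inputs. The expected sale to the common request is the same in both, so $a\le a'+(x-x')^+$.

On the first input, expected high sales are at most $y$ and at most $m-a$. The expected revenue is therefore at most $F(a,y)$, and (2) gives $\alpha_c(z)\le a$. In the same way, the second input gives $a'\le\beta_{c'}(z')$. Chaining the three inequalities proves the lemma. ∎

**Corollary 3.** *A $C$-consistent, $R$-robust algorithm exists if and only if*
$$\max\{A(t),\,Rw(t)\}\le\min\{B(t),\,k(R)\}\qquad\text{for all }t\ge0. \tag{9}$$
*In that case the policy $\min\{B,k(R)\}$ is such an algorithm.*

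*Proof.* If (9) holds, apply Lemma 1 to the booking function $\min\{B,k(R)\}$.

Conversely, take a $C$-consistent, $R$-robust algorithm. Suppose it achieves $c$ at a point $z$ with $x\le t$.

- Lemma 2 with $z'\in S$ and $c'=C$, together with $\alpha_c(z)\le m$, gives $\alpha_c(z)\le B(x)\le B(t)$.
- Lemma 2 with $z'=(x,m)$ and $c'=R$ gives $\alpha_c(z)\le k(R)$.

Apply these two bounds first with $z\in S$ and $c=C$, and then with $z=(t,0)$ and $c=R$. This gives (9). ∎

### Proof of Theorem 1

**Step 1: $b^*$ is a booking function satisfying (Con).** Since $C\le C^*$, there are $c$-consistent algorithms with $c$ arbitrarily close to $C$. Lemma 2 and continuity in $c$ give
$$\alpha_C(z)\le\beta_C(z')+(x-x')^+\qquad\text{for all }z,z'\in S. \tag{10}$$
Hence $\alpha_C(z)\le B(x)$ for all $z\in S$. Since $B$ is nonnegative and nondecreasing, $A\le B$.

Both pieces of (5) are booking functions and equal $q$ at $\bar x$, so $b^*$ is a booking function. On $[0,\bar x]$ we have $A\le A(\bar x)\le q$, and so $A\le\min\{B,q\}\le B$.

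**Step 2: if $(b,R)$ is feasible for any one of the three programs, so is $(b^*,R)$.** Each program contains the constraints at $\bar x$. So $b(\bar x)$ lies both in $[A(\bar x),B(\bar x)]$ and in the interval
$$J=[Rw(\bar x),\,k(R)].$$
Since $R\le\rho$, the interval $J$ also contains $\rho m$. By its definition as a nearest point, $q$ lies between $\rho m$ and $b(\bar x)$. Therefore $q\in J$.

It follows that $b^*\le K\le k(R)$ and that $\sigma\ge R$. It remains to check that $b^*(t)\ge Rw(t)$ for $t\in I$.

- If $t\le\bar x$, then $B(t)\ge b(t)\ge Rw(t)$ and $q\ge Rw(\bar x)\ge Rw(t)$.
- If $t>\bar x$, then $q+\sigma(t-\bar x)\ge Rw(\bar x)+R(t-\bar x)\ge Rw(t)$ and $K\ge\rho m\ge Rw(t)$.

**Step 3: conclusion.** By Step 2, $b^*$ is optimal in each program. The value of each is the largest $R\in[0,\rho]$ for which $b^*$ satisfies (Rob) on its interval. This largest value exists, since (Rob) holds at $R=0$ and is a closed condition that tightens as $R$ grows. The full interval is the union of the other two. This proves parts 1 and 2.

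Both $b^*$ and $w$ are constant beyond $M$. Lemma 1 therefore shows that the policy $b^*$ is $C$-consistent and $R_{\rm full}$-robust.

Finally, suppose some algorithm is $C$-consistent and $R$-robust. Then (9) holds. At $t=m$ it gives $Rm\le k(R)$, that is, $R\le\rho$. Thus $(\min\{B,k(R)\},R)$ is feasible for the full program, and $R\le R_{\rm full}$. This proves part 3. ∎

## 4. Proof of Theorem 2

If a $C$-consistent algorithm exists, Lemma 2 gives (10). Conversely, (10) implies $A\le B$ as in Step 1, and then the policy $B$ is $C$-consistent by Lemma 1. Solving (10) for $C$ gives (6).

Now let $C\le C^*$, so that $A\le B$, and let $R\in[0,1]$. Three inequalities remain in (9).

- $Rw\le k(R)$ holds exactly when $R\le\rho$.
- $A\le k(R)$ holds exactly when $\alpha_C(z)\le k(R)$ for all $z\in S$.
- $Rw\le B$ holds exactly when $Rw(x)\le\beta_C(z)$ for all $z\in S$.

In the last item, necessity holds because either $\beta_C(z)\ge x$ or $\beta_C(z)\ge B(x)$. Sufficiency holds because $Rw$ is a booking function, so that $Rw(t)\le Rw(x)+(t-x)^+$.

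Solving these three conditions for $R$ gives the three terms of (7). Corollary 3 completes the proof. ∎

Thus the best consistency is determined by pairs of points of $S$. Up to that consistency, the Pareto frontier of $S$ is the lower envelope of the frontiers of its single points.

## 5. Correspondence with the statement in [4]

This section is not used in the proofs. The notation translates as follows.

| In [4] | $p$ | $u(\cdot;C)$ | $\tilde l(\cdot;C)$ | $\bar g(\cdot;R)$ | $\underline g(\cdot;R)$ | $p_{\rm right}(\bar x)$ |
|---|---|---|---|---|---|---|
| Here | $m-b$ | $m-A$ | $m-B$ | $m-Rw$ | $m-k(R)$ | $m-q$ |

The validity condition $-1\le p'\le0$ is read as the Lipschitz condition (1). The full, left and right programs are (C-Pareto-Trans), (C-Pareto-left) and (C-Pareto-right).

**The envelopes.** In [4], $u$ and $\tilde l$ are defined piecewise from breakpoints on the boundary of $S$. Call a pair $A_0,B_0:[0,\bar x]\to[0,m]$ *exact* if:

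- $A_0$ is nondecreasing and $B_0$ is a booking function;
- a policy $b$ is $C$-consistent precisely when $A_0\le b\le B_0$ on $[0,\bar x]$.

Section 4.1 and Lemma 6 of [4] assert that $(m-u,m-\tilde l)$ is exact. Our Lemma 1 proves that $(A,B)$ is exact.

All exact pairs give the same theorem. A $C$-consistent policy exists, so $A_0\le B_0$, and $B_0$ is the largest $C$-consistent booking function on $[0,\bar x]$. Also $\min\{B_0,A_0(\bar x)\}$ is $C$-consistent, so $A_0(\bar x)$ is the least value such a function can take at $\bar x$. Hence $B_0=B$ and $A_0(\bar x)=A(\bar x)$. The three feasible sets and the function $b^*$ are therefore the same for every exact pair.

**A correction.** The printed breakpoints do not always produce an exact pair. Take $m=20$, $r=1/3$ and $C=0.9$, and let $S$ be the segment from $(9,1)$ to $(36,4)$. On $S$ we have $\alpha_C\le\alpha_C(18,2)=15.6$ and $\beta_C\ge17.4$, so $C\le C^*$.

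Definition 2 of [4] gives $\bar x_u=36$ and $u(18)=4.4<u(36)=6.8$, although $u$ is asserted to be nonincreasing. The printed algorithm then uses $p\equiv6.8$. At demand $(18,2)$ it earns $6.4$, while $C\cdot\mathrm{OPT}=7.2$.

The intended breakpoint, described in [4] as the point where $u$ stops decreasing, is $18$. Definition (4) makes this correction automatically.

**The algorithm and its values.** Step 2 shows that $R$ is feasible for the right program exactly when $R\le\rho$ and $q\in J$. Also, the maximum of $b^*$ on $[0,\bar x]$ is $q$. With $k^{-1}(a)=1-(1-r)a/m$, this gives
$$R_{\rm right}=\min\Big\{k^{-1}(K),\ \frac{q}{w(\bar x)}\Big\},\qquad R_{\rm left}=\min\Big\{k^{-1}(K),\ \inf_{0<t\le\bar x}\frac{b^*(t)}{w(t)}\Big\}.$$
These are the values in Theorems 2 and 3 of [4], with the constraint $R\le\rho$ made explicit. They also show that $R_{\rm left}\le R_{\rm right}$ always holds.

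The first line of (5) is Algorithm 3 of [4]. On $(\bar x,M]$, Algorithm 2 of [4] has three branches.

| Range of $q$ | $m-p_{\rm right}(t)$ |
|---|---|
| $\rho\,w(\bar x)\le q\le\rho m$ | $\min\{q+t-\bar x,\ \rho m\}$ |
| $q>\rho m$ | $k(R_{\rm right})=q$ |
| $q<\rho\,w(\bar x)$ | $R_{\rm right}\,t=\sigma t$ |

Each agrees with the second line of (5). So $m-b^*$ is the protection level function returned by Algorithm 1 of [4].
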